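\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\SL{\mathrm{SL}}
\def\Sym{\mathrm{Sym}}
\def\br{\mathbf{r}}
\def\q{/\!/}

\begin{document}

\title[Relations among the invariants of points on the line]
{A short proof of the degree bound for relations among the invariants of
points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard, Millson, Snowden and Vakil proved that the relations among the
projective invariants of $n$ weighted points on the line are generated in
degree at most four, and by quadrics when the weights are even.  We give a
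short proof that needs no toric degeneration.  If the columns of a
semistandard tableau are dealt out like cards, back and forth along a row of
players, then every hand is an invariant of degree one or two.  The theorem
follows by running the classical straightening algorithm on two hands at a
time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introduction}

The invariants of $n$ ordered points on the projective line have been studied
since the nineteenth century.  Give the $i$th point homogeneous coordinates
$x_i,y_i$ and a positive integer weight $r_i$, and write
$\br=(r_1,\ldots,r_n)$ and $|\br|=\sum_i r_i$.  The ring of projective
invariants is
$$R_\br=\bigoplus_{k\geq 0}R_\br^{(k)},$$
where $R_\br^{(k)}$ consists of the $\SL(2,\C)$--invariant polynomials that
are homogeneous of degree $kr_i$ in $x_i,y_i$ for every $i$.  It is the
homogeneous coordinate ring of the moduli space $(\CP^1)^n\q_\br\SL(2,\C)$.

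Let $V=R_\br^{(1)}$ if $|\br|$ is even.  If $|\br|$ is odd there are no
invariants of odd degree, and we let $V=R_\br^{(2)}$.  A theorem of Kempe
\cite{Kempe}, extended to arbitrary weights in \cite{HMSV05}, says that $V$
generates $R_\br$.  The \emph{ideal of relations} is the kernel of
$\Sym(V)\to R_\br$.  Our purpose is to give a new proof of the following
result of Howard, Millson, Snowden and Vakil (\cite{HMSV05}, published in
\cite{HMSV09}).

\begin{maintheorem}\label{main}
For every $\br$, polynomials of degree at most four generate the ideal of
relations of $R_\br$.  When every $r_i$ is even, quadrics generate it.
\end{maintheorem}

The proof ends in \S\ref{bound}.  The only result we quote is the First
Fundamental Theorem for $\SL(2,\C)$; Kempe's theorem is recovered on the way
(Theorem~\ref{kempe}).  Explicit relations are written down in
\S\ref{explicit}, and five points are treated in \S\ref{five}.

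Everything rests on Lemma~\ref{dealing}.  Take a semistandard tableau of degree
$k$, and group its columns according to their positions modulo $k$, putting
residue $j$ together with residue $1-j$.  For $k=6$, say, the columns go to
three players in the order $1,2,3,3,2,1,1,2,3,\ldots$.  The lemma shows that
each player's hand has degree one or two.  This rule does not depend on the
entries of the tableau.  As a result, one can straighten two hands in place and
obtain two hands of the same degrees again.  That is a relation of degree at
most four, and it makes the whole tableau lexicographically smaller.

The proof in \cite{HMSV05} degenerates $R_\br$ to the semigroup ring of a
polytope, finds generators and a normal form for the semigroup by a case
analysis of roundings of lattice points, and lifts the resulting presentation.
Later work has kept to toric degenerations and has obtained sharper
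conclusions, which we do not reprove.  Degenerations attached to suitable
trivalent trees have relations in degree at most three, see \cite{HMSV12} and
Manon \cite{Manon}.  Starting from this, \cite{HMSV12} shows that in
characteristic zero quadrics suffice unless $\br=(1,1,1,1,1,1)$.  For even
weights, Hering and Howard \cite{HeringHoward} construct a quadratic Gr\"obner
basis.  In the present argument the degeneration, the polytope and the lifting
step are all absent.

\vskip 12pt

\noindent{\em Acknowledgments.}
Lemma~\ref{straightening} is the classical straightening law.
Lemma~\ref{degreetwo} is the cycle-merging step in the proof of Kempe's theorem
in \cite{HMSV05}, phrased so as to cover all weights at once.  The plan of
admitting auxiliary generators of degree two, and then looking for relations
quadratic in the enlarged set, also comes from \cite{HMSV05}.  Dealing out a
sorted word cyclically, and re-sorting two factors at a time, is Sturmfels'
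method for hypersimplices \cite[Ch.~14]{Sturmfels}; ours is a reflected version
of it.  The closest use of tableaux that we know is by Bakshi, Kannan and
Subrahmanyam \cite{BKS}.  They prove generation for an odd number of equally
weighted points by selecting columns in one residue class and repairing the
weight with Pl\"ucker relations.  We have not seen Lemma~\ref{dealing}, or its
application to relations, elsewhere.

\section{The ring of tableaux}\label{tableaux}

\subsection{Tableaux and the straightening law}

Put $[ij]=x_iy_j-x_jy_i$.  Then $[ji]=-[ij]$, and for any four indices we have
the Pl\"ucker relation
\begin{equation}\label{plucker}
[ab][cd]=[ad][cb]-[ac][db].
\end{equation}

A \emph{tableau} $\tau$ is a finite sequence of columns $(i,j)$ with
$1\leq i<j\leq n$, drawn with $i$ in the top row and $j$ in the bottom row.
Its columns occupy the \emph{positions} $1,2,3,\ldots$ from left to right.  It
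is \emph{semistandard} if both rows are weakly increasing.  We write $[\tau]$
for the product of the brackets $[ij]$ over the columns of $\tau$.

The \emph{weight} of $\tau$ is the vector whose $i$th component is the number
of entries equal to $i$.  We say that $\tau$ has \emph{degree} $k$ if its
weight is $k\br$; it then has $k|\br|/2$ columns.  The First Fundamental
Theorem \cite[Theorem~2.1]{Dolgachev} states that the brackets $[ij]$ generate
the ring of $\SL(2,\C)$--invariants in $\C[x_1,y_1,\ldots,x_n,y_n]$.  Hence
$R_\br^{(k)}$ is spanned by the $[\tau]$ with $\tau$ of degree $k$.

We order the finitely many tableaux of a given weight lexicographically,
reading the columns from left to right and each column from top to bottom.

\begin{lemma}\label{straightening} \hfill
\begin{enumerate}
\item[(i)] If $\tau$ is not semistandard, then $[\tau]$ is an integer linear
combination of the $[\sigma]$ with $\sigma$ semistandard of the same weight and
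$\sigma<\tau$.
\item[(ii)] The $[\sigma]$ with $\sigma$ semistandard are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are consecutive columns $(a,b),(c,d)$ with $a>c$ or $b>d$.  If
$a\geq c$, exchanging them gives a smaller tableau with the same product.
Otherwise $a<c<d<b$, and \eqref{plucker} replaces them by $(a,d),(c,b)$ and by
$(a,c),(d,b)$.  Both resulting tableaux are smaller than $\tau$, and we conclude
by induction.

(ii) In the lexicographic monomial order with
$x_1>\cdots>x_n>y_1>\cdots>y_n$, the leading term of $[\sigma]$ is the product
of the $x_iy_j$ over the columns $(i,j)$.  This term records the entries of each
row, so distinct semistandard tableaux have distinct leading terms.
\end{proof}

\subsection{The invariants of degree two}

\begin{lemma}\label{degreetwo}
If $|\br|$ is even, then $R_\br^{(2)}$ is spanned by products of two elements
of $R_\br^{(1)}$.
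\end{lemma}

\begin{proof}
For a word $w=i_1i_2\cdots i_\ell$ put
$\langle w\rangle=[i_1i_2][i_2i_3]\cdots[i_\ell i_1]$.  View the columns of a
tableau $\tau$ of degree two as the edges of a multigraph.  Vertex $i$ has even
valence $2r_i$, so the edges can be partitioned into closed walks.  Thus
$[\tau]=\pm\langle w_1\rangle\cdots\langle w_t\rangle$, where $i$ occurs $r_i$
times in the concatenation $w_1\cdots w_t$.

For words $u=a\cdots b$ and $v=c\cdots d$, the Pl\"ucker relation
$[ba][dc]=[bc][da]-[bd][ca]$ gives
$$\langle u\rangle\langle v\rangle=\langle uv\rangle\pm\langle u\bar v\rangle,$$
where $\bar v$ is $v$ written backwards.  Hence $[\tau]$ is a linear combination
of terms $\langle w\rangle$ in which each $i$ occurs $r_i$ times in $w$.  Such a
word has even length $\ell=|\br|$, and $\langle w\rangle$ is the product of
$$[i_1i_2][i_3i_4]\cdots[i_{\ell-1}i_\ell]\quad\text{and}\quad
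[i_2i_3][i_4i_5]\cdots[i_\ell i_1],$$
both of which lie in $R_\br^{(1)}$.
\end{proof}

\section{The hands of a tableau}\label{hands}

\subsection{The dealing lemma}

Fix an integer $k\geq 1$.

\begin{definition}
A nonempty set $H\subset\Z$ is \emph{symmetric} if it is a union of residue
classes modulo $k$ and is preserved by the reflection $c\mapsto 1-c$.  We let
$e(H)$ be the number of residue classes in $H$.  For a tableau $\tau$, we let
$\tau|H$ be the tableau formed by the columns of $\tau$ whose positions lie in
$H$, kept in their original order.
\end{definition}

\begin{lemma}\label{dealing}
Let $H\subset K$ be symmetric sets and let $\tau$ be a tableau.  If $\tau|K$ is
semistandard of degree $e(K)$, then $\tau|H$ is semistandard of degree $e(H)$.
\end{lemma}

\begin{proof}
Deleting columns preserves semistandardness, so only the weight is in question.
Fix $i$ and put $s=r_1+\cdots+r_i$.  Since the rows of $\tau|K$ are weakly
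increasing, its entries $\leq i$ sit at the first $p$ positive elements of $K$
in the top row of $\tau$, and at the first $q$ positive elements of $K$ in the
bottom row, where $p+q=e(K)s$.

Apply $c\mapsto 1-c$ to the $q$ bottom positions.  They become the last $q$
nonpositive elements of $K$, so together with the $p$ top positions they form
$e(K)s$ \emph{consecutive} elements of $K$.  The elements of $K$ run cyclically
through its $e(K)$ residue classes, so each class is met exactly $s$ times.  The
reflection does not affect membership in $H$.  Therefore $\tau|H$ has exactly
$e(H)(r_1+\cdots+r_i)$ entries $\leq i$.  As this holds for every $i$, its
weight is $e(H)\br$.
\end{proof}

Let $m=\lceil k/2\rceil$.  The integers are partitioned into the symmetric sets
$$H_j=\{c\in\Z : c\equiv j \text{ or } c\equiv k+1-j \pmod k\},
\qquad 1\leq j\leq m.$$
Write $e_j=e(H_j)$.  Then $e_j=2$, except that $e_m=1$ when $k$ is odd.

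\begin{definition}
The \emph{hands} of a tableau $\tau$ of degree $k$ are the tableaux
$\tau_j=\tau|H_j$ for $1\leq j\leq m$.  We call $\tau$ \emph{fair} if $\tau_j$
has degree $e_j$ for every $j$.
\end{definition}

Note that $[\tau]=[\tau_1]\cdots[\tau_m]$.

\begin{corollary}\label{fair} \hfill
\begin{enumerate}
\item[(i)] Every semistandard tableau of degree $k$ is fair.
\item[(ii)] Any $m$ tableaux of degrees $e_1,\ldots,e_m$ are the hands of a fair
tableau of degree $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take $K=\Z$ in Lemma~\ref{dealing}.  For (ii), the given tableaux have
$N=k|\br|/2$ columns in all.  Of the $k|\br|$ consecutive integers
$1-N,\ldots,N$, exactly $e_j|\br|$ lie in $H_j$, and by symmetry half of these
are positive.  So $H_j\cap\{1,\ldots,N\}$ has exactly as many elements as the
$j$th tableau has columns, and we write its columns in those positions.
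\end{proof}

\begin{example}
Let $\br=(1,1,1,1,1,1)$ and $k=3$.  The columns are dealt in the order
$1,2,1,1,2,1,1,2,1$.  The semistandard tableau
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
1&\mathbf{1}&1&2&\mathbf{2}&3&4&\mathbf{4}&5\\ \hline
2&\mathbf{3}&3&4&\mathbf{5}&5&6&\mathbf{6}&6\\ \hline
\end{array}$$
has the following hands, of degrees two and one:
$$\begin{array}{|c|c|c|c|c|c|}\hline
1&1&2&3&4&5\\ \hline 2&3&4&5&6&6\\ \hline
\end{array}\;,\qquad
\begin{array}{|c|c|c|}\hline
\mathbf{1}&\mathbf{2}&\mathbf{4}\\ \hline
\mathbf{3}&\mathbf{5}&\mathbf{6}\\ \hline
\end{array}\;.$$
\end{example}

\subsection{Kempe's generators}

Let $R_\br^{\mathrm{ev}}$ be the sum of the even graded pieces of $R_\br$.  It
is the ring $R_{2\br}$ with its degrees doubled, and it is all of $R_\br$ when
$|\br|$ is odd.

\begin{theorem}[\cite{Kempe}, \cite{HMSV05}]\label{kempe}
The ring $R_\br^{\mathrm{ev}}$ is generated by $R_\br^{(2)}$.  If $|\br|$ is
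even, then $R_\br$ is generated by $R_\br^{(1)}$.
\end{theorem}

\begin{proof}
The $[\tau]$ with $\tau$ semistandard of degree $k$ span $R_\br^{(k)}$.  By
Corollary~\ref{fair}(i), each is a product of factors of degree two, together
with one factor of degree one if $k$ is odd.  This proves the first statement,
and the second follows by Lemma~\ref{degreetwo}.
\end{proof}

\section{The ideal of relations}\label{relations}

\subsection{The degree bound}\label{bound}

We treat two surjections of graded rings at the same time:
\begin{enumerate}
\item[(A)] $\pi:P=\Sym(R_\br^{(1)})\to R_\br$, where $|\br|$ is even;
\item[(B)] $\pi:P=\Sym(R_\br^{(2)})\to R_\br^{\mathrm{ev}}$, where $\br$ is
arbitrary.
\end{enumerate}
In case (B) the variables of $P$ are given degree two, and only even degrees are
considered in what follows.  Let $I=\ker\pi$.

For every tableau $\sigma$ of degree one or two, choose a homogeneous
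$X_\sigma\in P$ with $\pi(X_\sigma)=[\sigma]$.  For a fair tableau $\tau$ of
higher degree put
$$X_\tau=X_{\tau_1}\cdots X_{\tau_m},\qquad\text{so that}\quad
\pi(X_\tau)=[\tau].$$

\begin{theorem}\label{degreefour}
In both cases, $I$ is generated by its homogeneous elements of degree at most
four.
\end{theorem}

\begin{proof}
Let $J\subset I$ be the ideal these elements generate, and fix $k>4$.  We will
show that the $X_\tau$ with $\tau$ semistandard of degree $k$ span $P^{(k)}$
modulo $J$.  Their images under $\pi$ are linearly independent by
Lemma~\ref{straightening}(ii), so this gives $I^{(k)}=J^{(k)}$.

\smallskip
\emph{Step 1.  The $X_\tau$ with $\tau$ fair of degree $k$ span $P^{(k)}$
modulo $J$.}

The space $P^{(k)}$ is spanned by products $f_1\cdots f_m$ with
$f_j\in P^{(e_j)}$.  Since $\pi(f_j)$ is a linear combination of the $[\sigma]$
with $\sigma$ of degree $e_j$, the element $f_j$ is congruent modulo
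$I^{(e_j)}\subset J$ to the same combination of the $X_\sigma$.  Expand the
product and apply Corollary~\ref{fair}(ii).

\smallskip
\emph{Step 2.  If $\tau$ is fair of degree $k$ but not semistandard, then
$X_\tau$ is congruent modulo $J$ to a linear combination of the $X_{\tau'}$ with
$\tau'$ fair and $\tau'<\tau$.}

Some two columns of $\tau$ violate semistandardness.  Choose distinct indices
$u,v$ such that $K=H_u\cup H_v$ contains the positions of both.  Then $\tau|K$
has degree $e(K)=e_u+e_v\leq 4$ and is not semistandard.  By
Lemma~\ref{straightening}(i),
\begin{equation}\label{local}
[\tau|K]=\sum_\sigma c_\sigma[\sigma],
\end{equation}
where each $\sigma$ is semistandard of degree $e(K)$ and $\sigma<\tau|K$.

Let $\tau^\sigma$ be obtained from $\tau$ by writing the columns of $\sigma$, in
order, in the positions occupied by $\tau|K$.  The first difference between
$\tau^\sigma$ and $\tau$ is the first difference between $\sigma$ and $\tau|K$,
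so $\tau^\sigma<\tau$.  Since $\tau^\sigma|K=\sigma$, Lemma~\ref{dealing} shows
that the hands $\tau^\sigma_u$ and $\tau^\sigma_v$ have degrees $e_u$ and $e_v$.
The other hands have not changed, so $\tau^\sigma$ is fair.  By \eqref{local},
$$X_{\tau_u}X_{\tau_v}-\sum_\sigma c_\sigma\,X_{\tau^\sigma_u}X_{\tau^\sigma_v}$$
lies in $I$.  It has degree at most four, so it lies in $J$.  Multiplying by the
$X_{\tau_j}$ with $j\neq u,v$ gives
$X_\tau\equiv\sum_\sigma c_\sigma X_{\tau^\sigma}$ modulo $J$.

\smallskip
There are finitely many tableaux of degree $k$.  So by induction on the order,
Step 2 reduces the spanning set of Step 1 to the $X_\tau$ with $\tau$
semistandard.
\end{proof}

\begin{proof}[Proof (of Main Theorem~\ref{main})]
If $|\br|$ is even, case (A) gives the bound four.  In case (B) we have
$I^{(2)}=0$, and the elements of $I^{(4)}$ are quadratic in the variables, so
$I$ is generated by quadrics.  If $|\br|$ is odd, this is the ideal of relations
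of $R_\br=R_\br^{\mathrm{ev}}$.  If every $r_i$ is even, apply case (B) to the
weights $\br/2$, for which $R_{\br/2}^{\mathrm{ev}}$ is $R_\br$ and
$R_{\br/2}^{(2)}=R_\br^{(1)}$.
\end{proof}

\begin{remark}
All the identities used have integer coefficients.  The proof therefore applies
over any field to the algebra spanned by the $[\tau]$ whose weight is a multiple
of $\br$.
\end{remark}

\subsection{An explicit set of relations}\label{explicit}

For a fair tableau $\tau$, straighten $[\tau]=\sum c_\sigma[\sigma]$ with each
$\sigma$ semistandard, and put $F_\tau=X_\tau-\sum c_\sigma X_\sigma$.  In case
(A), for tableaux $\alpha,\beta$ of degree one, likewise straighten
$[\alpha][\beta]=\sum c_\sigma[\sigma]$ and put
$G_{\alpha,\beta}=X_\alpha X_\beta-\sum c_\sigma X_\sigma$.  The quadratic
polynomials $X_\sigma$ needed in case (A) are computed by the proof of
Lemma~\ref{degreetwo}.

\begin{corollary}
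In case (A), the ideal $I$ is generated by the $G_{\alpha,\beta}$ and the
$F_\tau$ with $\tau$ of degree three or four.  In case (B), it is generated by
the $F_\tau$ with $\tau$ of degree four.
\end{corollary}

\begin{proof}
Let $J'\subset I$ be the ideal generated by the listed elements.  By
Theorem~\ref{degreefour} and Lemma~\ref{straightening}(ii), it is enough that
the $X_\sigma$ with $\sigma$ semistandard span $P^{(k)}$ modulo $J'$ for
$1\leq k\leq 4$.  For $k\leq 2$ this is immediate from the definitions, so
$I^{(k)}\subset J'$ in these degrees.  Step 1 used no other relations and no
restriction on $k$.  Hence for $k=3,4$ the $X_\tau$ with $\tau$ fair span modulo
$J'$, and the $F_\tau$ express them in terms of the semistandard ones.
\end{proof}

In case (B), take as variables the $X_\sigma$ with $\sigma$ semistandard of
degree two.  Call a quadratic monomial \emph{normal} if it equals $X_\tau$ for a
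semistandard $\tau$ of degree four.  The normal monomials map bijectively onto a
basis of $R_\br^{(4)}$.  Expanding each of the other quadratic monomials in this
basis gives a basis of $I^{(4)}$, and so a minimal set of generators of $I$.

\subsection{Example: five points}\label{five}

Take case (B) with $\br=(1,1,1,1,1)$.  There are six variables, which we name as
in \cite{HMSV05}:
\begin{align*}
A&\mapsto[13][14][24][25][35], & B&\mapsto[13][13][24][25][45],\\
C&\mapsto[12][14][24][35][35], & D&\mapsto[12][13][24][35][45],\\
E&\mapsto[12][13][23][45][45], & F&\mapsto[12][12][34][35][45].
\end{align*}
The two hands of a tableau of degree four occupy the positions $1,4,5,8,9$ and
$2,3,6,7,10$.  For instance, sorting the ten columns of $A$ and $D$ gives the
semistandard tableau
$$\begin{array}{|c|c|c|c|c|c|c|c|c|c|}\hline
1&\mathbf{1}&\mathbf{1}&1&2&\mathbf{2}&\mathbf{2}&3&3&\mathbf{4}\\ \hline
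2&\mathbf{3}&\mathbf{3}&4&4&\mathbf{4}&\mathbf{5}&5&5&\mathbf{5}\\ \hline
\end{array}\;,$$
whose hands are $C$ and $B$.  Of the twenty-one quadratic monomials, five are
not normal.  Straightening them gives
\begin{gather*}
AD=BC,\qquad BF=D^2-DE,\qquad CE=D^2-DF,\\
AE=BD-D^2+DE,\qquad AF=CD-D^2+DF.
\end{gather*}
These are the five quadrics of the quintic del Pezzo surface, in agreement with
\cite{HMSV05}.

\end{document}
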